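\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=2.4cm]{geometry}

\begin{document}

\begin{center}
{\large\bf A common origin for the 95 GeV and 152 GeV diphoton excesses}\\[2mm]
{\large\bf and for dark matter in a second vacuum of the 2HD+a model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

\begin{abstract}
The two Higgs doublet model with a pseudoscalar singlet and a fermionic dark matter particle, 2HD+a, has been shown to accommodate several LHC excesses one at a time. We show that the same Lagrangian can reproduce the rates of the diphoton excesses at 95 GeV and 152 GeV simultaneously, together with the dark matter abundance. This happens in a vacuum in which the singlet has an expectation value. Such vacua are usually discarded because they break CP. However, if the bilinear term mixing the two doublets vanishes, the Higgs sector retains another CP symmetry under which the singlet is even. There are then two new CP-even states, whose diphoton branching ratios can reach the percent level or more through the charged Higgs loop. We obtain the couplings in closed form and prove that this vacuum is the global minimum of the tree-level potential under explicit conditions. We give two parameter points with a signal strength of 0.22 at 95 GeV and a rate of about 4 fb at 152 GeV, of which 2 fb is associated production, all within one standard deviation of the reported values. They pass the unitarity, electroweak, flavor and dark matter constraints, and lower the diphoton rate of the 125 GeV boson by 7--10\%. The comparison with the excesses is made at the level of total rates. The scenario predicts that the 95 GeV diphoton is often accompanied by top quarks or by a $b\bar b$ pair of the same mass.
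\end{abstract}

\newpage

\subsection*{1. Introduction}

Two of the most discussed hints of additional Higgs bosons at the LHC appear in the diphoton channel. The first is at a mass of 95.4 GeV, where the CMS \cite{CMS95} and ATLAS \cite{ATLAS95} data combine to a local significance of $3.1\sigma$ \cite{BHW}. The second is at about 152 GeV. It has been extracted by theorists from the side-bands of Standard Model (SM) Higgs analyses, mostly in events where the photons come with leptons, jets or missing energy \cite{Crivellin,Triplet152}. Neither is established; see Ref.~\cite{Status} for a recent account. It is nevertheless worth asking whether a model that is motivated on other grounds, and in particular by Dark Matter (DM), can contain both.

A natural candidate is the 2HD+a model \cite{2HDa,2HDa-pot,ABDK}, in which a two Higgs doublet model (2HDM) is supplemented by a real singlet $a_0$ with a pseudoscalar coupling to a stable fermion. Building on Ref.~\cite{ABCK}, Arcadi and Djouadi \cite{AD} showed that it can account for either of these excesses, for a $b\bar b\gamma\gamma$ excess at 650 GeV or for part of the $t\bar t$ threshold signal, with a viable DM candidate in each case. The excesses were explained individually. A joint description of the 95 GeV and 650 GeV signals was found to be marginally possible (see also Ref.~\cite{Review26}), but none was obtained for the 95 GeV and 152 GeV ones, which were both attributed to the same light pseudoscalar.

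Other models have achieved parts of this program. The two resonances can coexist if Higgs triplets are introduced \cite{CCM,CCHW}. In a 2HDM, Banik and Crivellin \cite{BC} explained the 152 GeV excess by Drell--Yan production. The required diphoton branching ratio of about 2\% called for a higher dimensional operator or for a hard breaking of the $Z_2$ symmetry that protects flavor. With CP violation, a 2HDM pseudoscalar can play the role of either resonance \cite{BCCH}. Very recently, the $\gamma\gamma$ plus missing energy excess at 152 GeV was connected to DM in a 2HDM with a complex singlet, which has no state at 95 GeV \cite{Dong}. We are not aware of a description of both excesses together with the DM abundance.

In this paper we provide one, with the fields and interactions of the 2HD+a model. The analyses of Refs.~\cite{ABDK,ABCK,AD} assume $\langle a_0\rangle=0$, since a vacuum expectation value (vev) would break CP \cite{Waning}; such a vev has been considered as a transient feature of the early universe \cite{HMN}. We observe that, for $m_{12}^2=0$, there is a vacuum with $\langle a_0\rangle\neq0$ in which the Higgs sector is CP conserving and the singlet is a scalar. The vev generates a trilinear coupling of the singlet to the second doublet. This coupling enhances the diphoton widths of the new states, and it also lets the DM annihilate efficiently with very little scattering on nuclei. The mechanism works at large $\tan\beta$, far from the flavor bounds that press on the pseudoscalar interpretation of the 95 GeV excess.

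Several ingredients are borrowed. In this vacuum the Higgs sector belongs to the family of 2HDMs with a real scalar singlet \cite{N2HDM}, and its discrete symmetry is the one that is left unbroken in Ref.~\cite{CPdark}. Drell--Yan production and charged scalar loops were proposed for the 152 GeV state in Refs.~\cite{Triplet152,BC} and for the 95 GeV one in Ref.~\cite{DY95}. A nearly fermiophobic 95 GeV scalar was studied in Refs.~\cite{FW,HM}, and its production in cascades of $H^\pm$ and $A$ bosons in Ref.~\cite{HM}.

In section 2, we construct the vacuum and examine the theoretical, experimental and DM constraints. The two LHC signals are derived in section 3, where we also discuss the further signatures and the limits of the analysis. Section 4 contains our conclusions. All numbers follow from analytical formulae and published reference rates; no scan or event simulation is used.

\subsection*{2. The second vacuum of the 2HD+a model and its constraints}

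\subsubsection*{2.1 The theoretical set-up}

With $x_i=\Phi_i^\dagger\Phi_i$ and $z=\Phi_1^\dagger\Phi_2$, the potential of the model reads \cite{2HDa-pot,AD}
\begin{align}
V={}&m_{11}^2x_1+m_{22}^2x_2-2m_{12}^2\,{\rm Re}\,z+\tfrac12\lambda_1x_1^2+\tfrac12\lambda_2x_2^2+\lambda_3x_1x_2+\lambda_4|z|^2+\lambda_5\,{\rm Re}(z^2)\nonumber\\
&+\tfrac12m_{a_0}^2a_0^2+\tfrac14\lambda_aa_0^4+(\lambda_{1P}x_1+\lambda_{2P}x_2)a_0^2-2\kappa a_0\,{\rm Im}\,z\,,
\label{eq:V}
\end{align}
where all parameters are real. We take Type-I Yukawa couplings, so that only $\Phi_2$ couples to the SM fermions, and we set $m_{12}^2=0$. The Higgs sector is then invariant under $(\Phi_1,a_0)\to-(\Phi_1,a_0)$. The product of this transformation with the usual CP transformation, under which $a_0$ is odd, is a symmetry CP$'$ under which $a_0$ is even. To make it manifest we replace $\Phi_1$ by $-i\Phi_1$, that is $z$ by $iz$. Only two terms change,
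\begin{equation}
\lambda_5\,{\rm Re}(z^2)-2\kappa a_0\,{\rm Im}\,z\ \longrightarrow\ -\lambda_5\,{\rm Re}(z^2)-2\kappa a_0\,{\rm Re}\,z\,,
\end{equation}
and CP$'$ becomes $\Phi_i\to\Phi_i^*$, $a_0\to a_0$. We use this basis from now on, and expand around a point that preserves CP$'$,
\begin{equation}
\Phi_i^0=(v_i+\rho_i+i\eta_i)/\sqrt2\,,\qquad a_0=w+s\,,\qquad v_1=vc_\beta\,,\quad v_2=vs_\beta\,,
\label{eq:vac}
\end{equation}
with $v=246.22$ GeV, $c_\beta=\cos\beta$, $s_\beta=\sin\beta$ and $v_1v_2w\neq0$. In terms of $M^2=\kappa w/(s_\beta c_\beta)$ and $\lambda_L=\lambda_3+\lambda_4-\lambda_5$, the stationarity conditions are
\begin{align}
m_{11}^2&=M^2s_\beta^2-\tfrac12(\lambda_1v_1^2+\lambda_Lv_2^2)-\lambda_{1P}w^2\,,\nonumber\\
m_{22}^2&=M^2c_\beta^2-\tfrac12(\lambda_2v_2^2+\lambda_Lv_1^2)-\lambda_{2P}w^2\,,\label{eq:tad}\\
m_{a_0}^2&=\kappa v_1v_2/w-\lambda_aw^2-\lambda_{1P}v_1^2-\lambda_{2P}v_2^2\,.\nonumber
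\end{align}
There is a single pseudoscalar $A$ and a pair of charged states, with
\begin{equation}
M_A^2=M^2+\lambda_5v^2\,,\qquad M_{H^\pm}^2=M^2+\tfrac12(\lambda_5-\lambda_4)v^2\,,
\label{eq:MA}
\end{equation}
while the fields $(\rho_1,\rho_2,s)$ mix through the symmetric matrix
\begin{equation}
{\cal M}^2=\begin{pmatrix}
\lambda_1v_1^2+M^2s_\beta^2&(\lambda_Lv^2-M^2)s_\beta c_\beta&2\lambda_{1P}v_1w-\kappa v_2\\
\cdot&\lambda_2v_2^2+M^2c_\beta^2&2\lambda_{2P}v_2w-\kappa v_1\\
\cdot&\cdot&2\lambda_aw^2+\kappa v_1v_2/w
\end{pmatrix}.
\label{eq:M}
\end{equation}
We call its eigenstates $S_1,h,S_2$ and fix their masses to $M_1=95.4$ GeV, $M_h=125$ GeV and $M_2=152$ GeV. With $h_0=c_\beta\rho_1+s_\beta\rho_2$ and $H_0=s_\beta\rho_1-c_\beta\rho_2$, we write
\begin{align}
S_2&=\cos\phi\,H_0+\sin\phi\,s\,,\nonumber\\
S_1&=\cos\epsilon\,(\cos\phi\,s-\sin\phi\,H_0)-\sin\epsilon\,h_0\,,\label{eq:R}\\
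h&=\sin\epsilon\,(\cos\phi\,s-\sin\phi\,H_0)+\cos\epsilon\,h_0\,.\nonumber
\end{align}
The third mixing angle has been set to zero, which closes the tree-level decay $S_2\to WW^*$. The alignment limit is $\epsilon=0$. For given masses, angles, $w$ and $M$, eqs.~(\ref{eq:MA}) and (\ref{eq:M}) are linear equations that determine all eight quartic couplings.

Let $R_{ih},R_{iH},R_{is}$ be the components of the state $i$ along $h_0,H_0,s$. Its couplings to gauge bosons and fermions, relative to those of a SM Higgs boson, are
\begin{equation}
g_{iVV}=R_{ih}\,,\qquad g_{iff}=R_{ih}-\cot\beta\,R_{iH}\,.
\end{equation}
Its couplings to $W^\pm H^\mp$ and $ZA$ are proportional to $R_{iH}$. The coefficients of $\rho_1H^+H^-$, $\rho_2H^+H^-$ and $sH^+H^-$ in the potential are
\begin{gather}
T_{\rho_1}=v_1(\lambda_1s_\beta^2+\lambda_Lc_\beta^2+\lambda_5-\lambda_4)\,,\qquad
T_{\rho_2}=v_2(\lambda_2c_\beta^2+\lambda_Ls_\beta^2+\lambda_5-\lambda_4)\,,\nonumber\\
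T_s=2w(\lambda_{1P}s_\beta^2+\lambda_{2P}c_\beta^2)+2\kappa s_\beta c_\beta\,.
\label{eq:Ts}
\end{gather}
When the quartic couplings are eliminated, the mass matrix enters $T_j$ in the combination $s_\beta^2{\cal M}^2_{1j}/v_1+c_\beta^2{\cal M}^2_{2j}/v_2$. Projecting on an eigenvector then gives
\begin{equation}
T_i=\frac{M_i^2+2M_{H^\pm}^2-2M^2}{v}R_{ih}+\frac{M_i^2-M^2}{v}(\tan\beta-\cot\beta)R_{iH}+\frac{M^2}{w}R_{is}\,.
\label{eq:T}
\end{equation}

The mechanism can be seen in eq.~(\ref{eq:Ts}). At large $\tan\beta$ and fixed quartic couplings, $H_0$ decouples from the fermions and from $H^+H^-$ at the same rate, as $\cot\beta$. This is the obstacle met in the $Z_2$ symmetric 2HDM \cite{BC}. The singlet coupling $T_s\simeq2\lambda_{1P}w$, which is absent in the usual vacuum, has no such suppression, and it is shared by $S_1$ and $S_2$.

We will follow the two points defined in Table~\ref{tab:points}. The point P1 is exactly aligned. The point P2 is slightly misaligned and has smaller quartic couplings.

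\begin{table}[h!]
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{|c|ccccc|ccc|}
\hline
&$\tan\beta$&$\sin^2\phi$&$\sin\epsilon$&$w$&$M$&$\kappa$&$T_s$&$T_h$\\ \hline
P1&15&0.4&0&70&129&15.8&654&123\\
P2&18&0.9&0.033&100&100&5.54&406&165\\ \hline
\end{tabular}\\[3mm]
\begin{tabular}{|c|cccccccc|}
\hline
&$\lambda_1$&$\lambda_2$&$\lambda_3$&$\lambda_5=-\lambda_4$&$\lambda_L$&$\lambda_{1P}$&$\lambda_{2P}$&$\lambda_a$\\ \hline
P1&3.456&0.258&0.487&0.122&0.244&4.676&$-0.0058$&1.408\\
P2&2.850&0.258&0.652&0.231&0.189&2.035&$-0.0018$&1.076\\ \hline
\end{tabular}
\caption{\small The two points, both with $M_A=M_{H^\pm}=155$ GeV. The first five entries are inputs and the others follow from eqs.~(\ref{eq:MA})--(\ref{eq:T}). Dimensionful quantities are in GeV.}
\label{tab:points}
\end{table}

\subsubsection*{2.2 Vacuum stability and unitarity}

Since $T_s$ is large compared to the masses, one has to exclude a deeper minimum, in particular one with $a_0=0$. This can be done exactly by writing the potential as a sum of squares, as is familiar from the 2HDM \cite{HHG}. Define
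\begin{equation}
\delta=\begin{pmatrix}x_1-v_1^2/2\\x_2-v_2^2/2\\a_0^2-w^2\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}\lambda_1&\lambda_L&\tilde\lambda\\\lambda_L&\lambda_2&\lambda_{2P}\\\tilde\lambda&\lambda_{2P}&\lambda_a/2\end{pmatrix},\qquad
\tilde\lambda=\lambda_{1P}-\frac{M^2s_\beta^2}{w^2}\,.
\end{equation}
If $V_0$ is the value of $V$ at the point (\ref{eq:vac}), one has for all field values
\begin{align}
V-V_0={}&\frac12\,\delta^T\Lambda\,\delta+M^2\Big|c_\beta\Phi_2-s_\beta\frac{a_0}{w}\Phi_1\Big|^2\nonumber\\
&+\frac{2(M_{H^\pm}^2-M^2)}{v^2}\,(x_1x_2-|z|^2)+\frac{2(M_A^2-M^2)}{v^2}\,({\rm Im}\,z)^2\,.
\label{eq:sos}
\end{align}
To prove this, note that the second term equals $M^2c_\beta^2x_2-2\kappa a_0{\rm Re}\,z+M^2s_\beta^2a_0^2x_1/w^2$. Using ${\rm Re}(z^2)=|z|^2-2({\rm Im}\,z)^2$ and eq.~(\ref{eq:MA}), one sees that the cubic and quartic terms of the two sides agree. Their difference is therefore an affine function of $x_1$, $x_2$ and $a_0^2$. Both sides vanish and are stationary at the point (\ref{eq:vac}). Since $v_1,v_2,w\neq0$, the difference is zero.

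By the Cauchy--Schwarz inequality, $x_1x_2\geq|z|^2$. Every term in eq.~(\ref{eq:sos}) is thus non-negative provided that
\begin{equation}
\Lambda\ \mbox{is positive definite}\qquad\mbox{and}\qquad 0<M^2\leq\min(M_A^2,M_{H^\pm}^2)\,.
\label{eq:global}
\end{equation}
In this case $V=V_0$ requires $\delta=0$, hence $a_0=\pm w$, and then $\Phi_1=\pm\cot\beta\,\Phi_2$. {\it Under the conditions (\ref{eq:global}), the tree-level potential is therefore bounded from below and the point (\ref{eq:vac}) is its only global minimum, up to gauge transformations and the sign of $(\Phi_1,a_0)$.} Charge breaking and CP$'$ breaking directions are included in this statement.

For P1 one has $\tilde\lambda=1.295$, and the leading principal minors of $\Lambda$ are $3.46$, $0.83$ and $0.15$. For P2 one has $\tilde\lambda=1.038$, and they are $2.85$, $0.70$ and $0.098$. Both points satisfy eq.~(\ref{eq:global}).

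Perturbative unitarity at high energy involves only the quartic couplings, so the known conditions apply \cite{ABDK,ABCK,N2HDM}. The quantities $\lambda_3\pm\lambda_4$, $\lambda_3\pm\lambda_5$, $\lambda_3+2\lambda_4\pm3\lambda_5$, $2\lambda_{1P}$, $2\lambda_{2P}$ and $\frac12\{\lambda_1+\lambda_2\pm[(\lambda_1-\lambda_2)^2+4\lambda_{4,5}^2]^{1/2}\}$, as well as the eigenvalues of
\begin{equation}
\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4&2\lambda_{1P}\\2\lambda_3+\lambda_4&3\lambda_2&2\lambda_{2P}\\2\lambda_{1P}&2\lambda_{2P}&3\lambda_a\end{pmatrix},
\end{equation}
must be smaller than $8\pi\simeq25.1$ in modulus. The former do not exceed 9.4. The latter are bounded by the largest absolute row sum, which is 20.6 for P1 and 13.7 for P2.

The couplings are nevertheless sizable. The leading one-loop running is ${\rm d}\ln\lambda_{1P}/{\rm d}\ln\mu\simeq(6\lambda_1+8\lambda_{1P}+6\lambda_a)/16\pi^2$, equal to 0.42 for P1 and 0.25 for P2. We estimate from it that the theory needs a completion at a few TeV for P1 and at about 10 TeV for P2.

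The two degenerate minima would also lead to domain walls. These disappear if an energy bias exceeds the product of their tension, $\sim10^6$ GeV$^3$, and the Hubble rate \cite{Walls}. A term linear in $a_0$ with a coefficient of order $(10~{\rm MeV})^3$ is ample at electroweak temperatures. We assume that such a bias exists. It has no effect on any quantity computed here.

\subsubsection*{2.3 Experimental constraints}

We go through the classes of constraints considered in Ref.~\cite{AD}, starting with the \underline{electroweak precision data}. For $\epsilon=0$, the oblique parameters are \cite{Oblique}
\begin{align}
T&\propto F(M_{H^\pm}^2,M_A^2)+\sum_{i=1,2}R_{iH}^2\big[F(M_{H^\pm}^2,M_i^2)-F(M_A^2,M_i^2)\big]\,,\nonumber\\
S&\simeq\frac1{2\pi}\sum_{i=1,2}R_{iH}^2\int_0^1{\rm d}x\,x(1-x)\ln\frac{xM_i^2+(1-x)M_A^2}{M_{H^\pm}^2}\,,
\end{align}
where $F(x,y)=\frac12(x+y)-xy\ln(x/y)/(x-y)$ vanishes at $x=y$. Since $M_A=M_{H^\pm}$, one has $T=0$ and $S\simeq-0.01\sin^2\phi$. The corrections for P2 are of order $\epsilon^2\simeq10^{-3}$.

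The \underline{couplings of the 125 GeV boson} to fermions and to $W,Z$ bosons are exactly standard for P1, and standard to about 0.1\% for P2. The charged Higgs loop adds $0.23$ (P1) or $0.31$ (P2) to the SM diphoton amplitude of $-6.5$, in the normalization of eq.~(\ref{eq:amp}) below. The effective photon coupling is thus 0.96 or 0.95, inside the 10\% range adopted in Ref.~\cite{AD}. The corresponding signal strengths are 0.93 and 0.90, to be compared with $1.04^{+0.10}_{-0.09}$ from ATLAS and $1.12\pm0.09$ from CMS \cite{hgaga}. They lie $2.1\sigma$ and $2.4\sigma$ below the CMS value, which is itself $1.3\sigma$ above the SM. This is the largest tension that we have found.

The \underline{flavor constraints} are easily met. In Type-I, the leading charged Higgs contributions to $B\to X_s\gamma$, $B_s\to\mu^+\mu^-$ and $B_s$ mixing are $\cot^2\beta$ times loop functions of at most the SM size \cite{Flavor}. As $\cot^2\beta<0.005$, the effects are below 1\%. The new contributions to the muon $g-2$ are negligible because of the small Yukawa couplings. The Higgs sector induces no electric dipole moments, as it conserves CP$'$.

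Finally, the usual \underline{collider searches} have little sensitivity. At LEP, $ZS_1$ production is suppressed by $\sin^2\epsilon\simeq10^{-3}$ or less, and the $S_1A$ and $H^+H^-$ thresholds were out of reach. With the rates of section 3, the $\tau\tau$ signals are about 0.1 pb at 95 GeV and below 0.02 pb at 152--155 GeV, whereas the limits are of order 10 pb and 1 pb \cite{CMStautau}. The product ${\rm BR}(t\to bH^+)\,{\rm BR}(H^+\to\tau\nu)$ is below $10^{-6}$, while the limits exceed $10^{-4}$ \cite{ATLASHpm}. No new Higgs state can decay into on-shell $t\bar t$, $tb$, $Zh$, $ZS_i$ or $hh$ pairs, and $h$ has no new two-body decay.

\subsubsection*{2.4 The Dark Matter aspects}

The DM is the usual Dirac singlet, with ${\cal L}\supset-\bar\chi(m_0+iy_\chi a_0\gamma_5)\chi$. After the singlet takes its vev, a chiral rotation makes the mass real \cite{Chiral} and gives
\begin{equation}
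{\cal L}\supset-m_\chi\bar\chi\chi-s\,\bar\chi(y_S+iy_P\gamma_5)\chi\,,\quad
m_\chi^2=m_0^2+y_\chi^2w^2\,,\quad y_S=\frac{y_\chi^2w}{m_\chi}\,,\quad y_P=\frac{y_\chi m_0}{m_\chi}\,.
\end{equation}
The dark sector breaks CP$'$, but this is hardly transmitted to the Higgs sector. A $\chi$ loop with an odd number of $a_0$ legs contains an odd number of $\gamma_5$ matrices, and vanishes unless there are four independent momenta, that is, at least five legs. In particular, the one-loop potential is even in $a_0$.

We take $m_\chi=400$ GeV, so that no Higgs boson decays invisibly. The dominant annihilation is the $s$-wave process $\chi\bar\chi\to s^*\to H^+H^-,AA,S_iS_j$. The relevant vertices are $T_s$ for $sH^+H^-$, $sAA$ and $sH_0H_0$, then $6\lambda_aw$ for $sss$ and $T'=2v(\lambda_{1P}-\lambda_{2P})s_\beta c_\beta$ for $ssH_0$. At threshold, the two $\chi$-exchange diagrams for $\chi\bar\chi\to ss$ sum to $2iy_Sy_P\,\bar v\gamma_5u/m_\chi$. The $s$-channel diagram gives $-6i\lambda_awy_P\,\bar v\gamma_5u/4m_\chi^2$, so the net effect is $6\lambda_a\to6\lambda_a-8y_\chi^2$. The spin average of $|\bar v\gamma_5u|^2$ is $2m_\chi^2$, and the sum of squared vertices is unchanged by the rotation (\ref{eq:R}). Therefore
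\begin{equation}
\sigma v_{\rm rel}\simeq\frac{y_P^2}{32\pi(4m_\chi^2-{\cal M}_{33}^2)^2}\Big\{3\beta_AT_s^2+\bar\beta\big[T_s^2+(6\lambda_a-8y_\chi^2)^2w^2+2T'^2\big]\Big\}\,.
\label{eq:sv}
\end{equation}
Here $\beta_A=(1-M_A^2/m_\chi^2)^{1/2}=0.92$, and $\bar\beta\simeq0.95$ stands for the $S_iS_j$ phase-space factors, which lie between 0.92 and 0.97. We have dropped the other vertices of $s$, all below 30 GeV, and the $s$--$H_0$ mixing in the propagator, which is of order 1\%.

The observed abundance $\Omega h^2=0.12$ \cite{Planck} requires $\sigma v_{\rm rel}\simeq4.4\times10^{-26}~{\rm cm^3/s}=3.8\times10^{-9}$ GeV$^{-2}$ for a Dirac fermion \cite{Steigman}. With $T'=153$ GeV for P1 and 56 GeV for P2, eq.~(\ref{eq:sv}) gives
\begin{equation}
y_\chi\simeq0.28\ \ ({\rm P1})\,,\qquad y_\chi\simeq0.41\ \ ({\rm P2})\,.
\end{equation}
Thermal averaging would change these values by about 10\%, with no consequence for the LHC rates.

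Spin-independent scattering on a nucleon $N$ now occurs at tree level,
\begin{equation}
\sigma_{\rm SI}\simeq\frac{f_N^2m_N^4\,y_S^2}{\pi v^2}\bigg(\sum_{i=S_1,h,S_2}\frac{R_{is}\,g_{iff}}{M_i^2}\bigg)^2,\qquad f_N\simeq0.3\,.
\end{equation}
It is suppressed both by $y_S$ and by the small Yukawa couplings. For P1, $y_S=0.014$ and the sum is $2.2\times10^{-6}$ GeV$^{-2}$. For P2, $y_S=0.042$ and the sum is $6.3\times10^{-7}$ GeV$^{-2}$. In both cases $\sigma_{\rm SI}\simeq1\times10^{-49}$ cm$^2$. This is well below the strongest limit of Ref.~\cite{LZ} at any mass, $2.2\times10^{-48}$ cm$^2$. The $\gamma$-ray searches in dwarf galaxies \cite{Fermi} test a thermal cross section only up to masses of 100--200 GeV \cite{AD}, which is why we chose a heavier $\chi$.

\subsection*{3. Signals at the LHC for the two resonances}

\subsubsection*{3.1 Decay and production rates}

The diphoton widths are given by the standard expression \cite{Anatomy}
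\begin{equation}
\Gamma_i^{\gamma\gamma}=\frac{\alpha^2M_i^3}{256\pi^3v^2}\,{\cal A}_i^2\,,\qquad
{\cal A}_i=\frac43g_{iff}A_{1/2}(\tau_t)+g_{iVV}A_1(\tau_W)+\frac{vT_i}{2M_{H^\pm}^2}A_0(\tau_{H^\pm})\,,
\label{eq:amp}
\end{equation}
where $\tau_X=M_i^2/4m_X^2$ and $A_0(\tau)=(\arcsin^2\!\sqrt\tau-\tau)/\tau^2$. The light fermion loops are negligible. For $m_t=172.5$ GeV and our masses, this becomes
\begin{align}
{\cal A}_1&=1.81\,g_{1ff}-7.63\,g_{1VV}+T_1/(556~{\rm GeV})\,,&\Gamma_1^{\gamma\gamma}&=96.1\,{\cal A}_1^2~{\rm eV}\,,\nonumber\\
{\cal A}_2&=1.87\,g_{2ff}+T_2/(508~{\rm GeV})\,,&\Gamma_2^{\gamma\gamma}&=389\,{\cal A}_2^2~{\rm eV}\,.
\end{align}
The widths into fermions, gluons and weak bosons follow by rescaling the SM ones \cite{ABCK,LHCHWG}, so that the total widths are
\begin{equation}
\Gamma_1=2.33\,g_{1ff}^2~{\rm MeV}+0.013\,g_{1VV}^2~{\rm MeV}+\Gamma_1^{\gamma\gamma}\,,\qquad
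\Gamma_2=3.8\,g_{2ff}^2~{\rm MeV}+1.2\,\Gamma_2^{\gamma\gamma}\,.
\end{equation}
The factor 1.2 accounts for $S_2\to Z\gamma$, whose width relative to the diphoton one is about $2\cot^22\theta_W(1-M_Z^2/M_2^2)^3\simeq0.2$. The decay $S_2\to S_1Z^*$ is forbidden at tree level by CP$'$, and decays through an off-shell scalar are negligible. The results are shown in Table~\ref{tab:decays}.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{|cc|ccccccc|}
\hline
&&$g_{iVV}$&$g_{iff}$&$T_i$ [GeV]&${\cal A}_i$&$\Gamma_i^{\gamma\gamma}$ [eV]&$\Gamma_i$ [keV]&BR$(\gamma\gamma)$\\ \hline
P1&$S_1$&0&0.0422&473&0.929&82.8&4.23&1.96\%\\
&$S_2$&0&$-0.0516$&454&0.797&247&10.4&2.37\%\\ \hline
P2&$S_1$&$-0.033$&0.0197&88.7&0.447&19.2&0.94&2.05\%\\
&$S_2$&0&$-0.0176$&397&0.748&218&1.43&15.2\%\\ \hline
\end{tabular}
\caption{\small Couplings and decays of the 95 GeV ($S_1$) and 152 GeV ($S_2$) states.}
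\label{tab:decays}
\end{table}

The $H^\pm$ and $A$ bosons decay mainly into $S_1$ and an off-shell gauge boson. Folding the two-body width with the gauge boson propagator gives, for $(X,V)=(H^\pm,W)$ or $(A,Z)$,
\begin{equation}
\Gamma(X\to S_1V^*)=\frac{R_{1H}^2M_V\Gamma_V}{16\pi^2v^2M_X^3}\int_0^{\Delta^2}{\rm d}q^2\,
\frac{\big[(\Delta^2-q^2)(\Sigma^2-q^2)\big]^{3/2}}{(M_V^2-q^2)^2}\,,
\end{equation}
with $\Delta=M_X-M_1$ and $\Sigma=M_X+M_1$. This equals $0.78\,R_{1H}^2$ MeV for $H^\pm$ and $0.57\,R_{1H}^2$ MeV for $A$. The competing widths into fermions and gluons, including $H^+\to t^*\bar b$, are about $2.2\cot^2\beta$ MeV and $5\cot^2\beta$ MeV \cite{Anatomy}. The branching ratios into $S_1$ are thus $(B_\pm,B_A)=(0.97,0.91)$ for P1 and $(0.99,0.97)$ for P2.

We turn to production at $\sqrt s=13$ TeV. The Drell--Yan cross sections depend only on the masses and on the $R_{iH}$. We take them from the inert doublet point BP11 of Ref.~\cite{IDM}, whose masses $(M_H,M_A,M_{H^\pm})=(98.9,155.0,155.4)$ GeV almost coincide with ours. At leading order they are 158.2, 87.7, 78.0 and 44.0 fb for $HH^\pm$, $HA$, $AH^\pm$ and $H^+H^-$. We use the $AH^\pm$ value also for $S_2H^\pm$, rescale it by $87.7/158.2$ for $S_2A$, and apply a QCD factor of 1.15 \cite{BCCH}. The resulting 90 fb for $S_2H^\pm$ at $\phi=0$ agrees with the 92 fb quoted in Ref.~\cite{BC} for $M_{H^\pm}=150$ GeV.

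For single production we rescale the SM cross sections. These are 76.3 pb for gluon fusion and 10.4 pb for vector boson fusion plus Higgs-strahlung at 95 GeV \cite{ABCK}, and about 34 pb for gluon fusion at 152 GeV \cite{LHCHWG}. The pseudoscalar form factor enhances gluon fusion by a factor of about 2.6, which gives $85\cot^2\beta$ pb for $A$. Finally, charged Higgs bosons arise in top decays, with \cite{Anatomy}
\begin{equation}
{\rm BR}(t\to bH^+)\simeq\frac{\cot^2\beta\,(1-M_{H^\pm}^2/m_t^2)^2}{(1-M_W^2/m_t^2)^2(1+2M_W^2/m_t^2)}=0.042\cot^2\beta\,.
\end{equation}
This multiplies the top yield from pair and single production, $2\times834+300\simeq1970$ pb. The rates are collected in Table~\ref{tab:prod}. We regard them as accurate to about 20--30\%.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.15}
\centering
\begin{tabular}{|l|c|cc|c|}
\hline
process&cross section&P1 [fb]&P2 [fb]&$S_1$ per event\\ \hline
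$q\bar q'\to S_1H^\pm$&$182\,R_{1H}^2$ fb&73&164&$1+B_\pm$\\
$q\bar q\to S_1A$&$101\,R_{1H}^2$ fb&40&91&$1+B_A$\\
$q\bar q'\to S_2H^\pm$&$90\cos^2\phi$ fb&54&9&$B_\pm$\\
$q\bar q\to S_2A$&$50\cos^2\phi$ fb&30&5&$B_A$\\
$q\bar q'\to AH^\pm$&90 fb&90&90&$B_A+B_\pm$\\
$q\bar q\to H^+H^-$&51 fb&51&51&$2B_\pm$\\
$t\to bH^\pm$&$83\cot^2\beta$ pb&369&256&$B_\pm$\\
$gg\to A$&$85\cot^2\beta$ pb&378&262&$B_A$\\
$gg\to S_1$&$76.3\,g_{1ff}^2$ pb&136&30&1\\
$qqS_1$, $VS_1$&$10.4\,g_{1VV}^2$ pb&0&11&1\\
$gg\to S_2$&$34\,g_{2ff}^2$ pb&91&10.5&0\\ \hline
\end{tabular}
\caption{\small Production of the new states at $\sqrt s=13$ TeV.}
\label{tab:prod}
\end{table}

\subsubsection*{3.2 The 95 GeV diphoton resonance}

The combined signal strength is $\mu_{\gamma\gamma}=0.24^{+0.09}_{-0.08}$ \cite{BHW}. The SM reference rate at this mass is $87.7~{\rm pb}\times1.40\times10^{-3}=123$ fb \cite{ABCK}, so the excess corresponds to $29^{+11}_{-10}$ fb. Ref.~\cite{AD} used the similar target $26.5^{+9.9}_{-8.8}$ fb.

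Weighting the entries of Table~\ref{tab:prod} with its last column, we find a total $S_1$ yield of 1.40 pb for P1 and 1.34 pb for P2. With the branching ratios of Table~\ref{tab:decays}, both points give
\begin{equation}
\sigma(pp\to S_1+X)\times{\rm BR}(S_1\to\gamma\gamma)\simeq27.5~{\rm fb}\,,\qquad\mu_{\gamma\gamma}\simeq0.22\,.
\label{eq:95}
\end{equation}
The yield is some sixty times smaller than for a SM Higgs boson, and the diphoton branching ratio is about fourteen times larger. This is why the signal does not require $\tan\beta\approx1$, as it does for a pseudoscalar \cite{ABCK,AD}.

The rate is sensitive to $\epsilon$ through $g_{1ff}$. A shift of 0.005 for P1, or 0.002 for P2, changes it by about 30\%. The couplings of $S_2$ do not depend on $\epsilon$. Hence an error on the $S_1$ yield or on its acceptance can be compensated without affecting the 152 GeV rates. The price is that the admixtures of $h_0$ in $S_1$ and $S_2$ must be adjusted to a few parts in a thousand.

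\subsubsection*{3.3 The 152 GeV resonance}

We use the same targets as Ref.~\cite{AD}, taken from Ref.~\cite{Crivellin}: $6.6\pm3.2$ fb for the inclusive diphoton rate and $3.4\pm2.2$ fb for the associated channels. In our case, the associated signal comes from
\begin{equation}
pp\to S_2H^\pm\to(\gamma\gamma)+S_1W^*\,,\qquad pp\to S_2A\to(\gamma\gamma)+S_1Z^*\,,
\end{equation}
where $S_1$ decays into $b\bar b$ (about 80\%) or $\tau\tau$ (about 8\%). These final states contain $b$-jets, leptons, light jets and neutrinos, the objects with which the excess has been reported. Adding $gg\to S_2$ gives the inclusive rate. The results are listed with eq.~(\ref{eq:95}) in Table~\ref{tab:result}. {\it At each of the two points, the three rates are within one standard deviation of the reported values.}

\begin{table}[h!]
\renewcommand{\arraystretch}{1.25}
\centering
\begin{tabular}{|l|c|cc|}
\hline
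&reported&P1&P2\\ \hline
$\mu_{\gamma\gamma}$ at 95 GeV&$0.24^{+0.09}_{-0.08}$&0.22&0.22\\
inclusive $\gamma\gamma$ rate at 152 GeV [fb]&$6.6\pm3.2$&4.1&3.7\\
associated $\gamma\gamma$ rate at 152 GeV [fb]&$3.4\pm2.2$&2.0&2.1\\ \hline
\end{tabular}
\caption{\small The diphoton rates obtained simultaneously at each of the two points.}
\label{tab:result}
\end{table}

The associated rate is also of the size preferred by the detector-level fits of Ref.~\cite{BC}. These give branching ratios of 1--3\% for a cross section of 92 fb, that is 0.9--2.8 fb, although for $H^\pm$ decay modes that differ from ours.

For comparison, consider the Type-I cascade $gg\to A\to ah$ with $M_A=300$ GeV, proposed in the usual vacuum \cite{AD}. A pseudoscalar has no $W$ or $H^\pm$ loop. At 152 GeV its diphoton amplitude is $2.9\,g_{aff}$, so that $\Gamma(a\to\gamma\gamma)/\Gamma(a\to b\bar b)\simeq3.3~{\rm keV}/2.7~{\rm MeV}=1.2\times10^{-3}$ for all values of the parameters. With ${\rm BR}(h\to\gamma\gamma)=2.27\times10^{-3}$, it follows that
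\begin{equation}
\sigma\big(A\to ah,\ a\to\gamma\gamma\big)\simeq0.53\;\sigma\big(A\to ah,\ a\to b\bar b,\ h\to\gamma\gamma\big)\,.
\end{equation}
For a narrow parent with a mass between 300 GeV and 1 TeV, the CMS upper limits on the last cross section are at most 0.90 fb \cite{CMSXYH}. That cascade can therefore supply no more than about 0.5 fb. The Drell--Yan mechanism involves neither $h$ nor a resonant parent, and is not subject to this bound.

\subsubsection*{3.4 Further signatures and limits of the analysis}

Only a small fraction of the 95 GeV bosons is produced directly in gluon fusion. This leads to several predictions, which follow from Tables~\ref{tab:decays} and \ref{tab:prod} and which we quote for P1 (P2).
\begin{itemize}
\item Top quark decays contribute 7 (5) fb to the 95 GeV diphoton signal. This is several times the SM $t\bar th$ diphoton rate at 125 GeV.
\item Pairs of $S_1$ bosons are produced with a cross section of 230 (390) fb. They give 7 (12) fb of non-resonant $\gamma\gamma b\bar b$ events in which both pairs have a mass of 95 GeV.
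\item About three quarters of the associated 152 GeV events contain a $b\bar b$ pair with a mass of 95 GeV. This would tie the two excesses directly to each other.
\item There are 0.09 (0.16) fb of four-photon events with two pairs at 95 GeV, and 0.04 fb with one pair at each mass.
\end{itemize}
These rates amount to about a thousand produced events in Run 2 for each of the first two channels. A low-mass diphoton search with $b$-jet or top tags should therefore be able to confirm or exclude the scenario with existing data. We know of no dedicated search of this kind. Analyses designed for other signals, such as resonant $b\bar b\gamma\gamma$ production, may have some sensitivity, and we have not recast them.

As in Ref.~\cite{AD}, we have compared total rates only. The experimental acceptance at 95 GeV was evaluated for SM-like production, and ours will differ. We have also not determined how the 152 GeV events are shared among the individual signal regions. Both questions require a detector simulation. The Higgs potential was treated at tree level, and its thermal history was not studied.

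Finally, our points do not explain the other hints. All three new neutral states lie below 160 GeV, so none is left for the $t\bar t$ threshold or the 650 GeV excess. The $\tau\tau$ and LEP $b\bar b$ excesses near 95 GeV, which were also left aside in Ref.~\cite{AD}, are not reproduced either.

\subsection*{4. Conclusions}

We have shown that the 2HD+a model is not restricted to explaining the 95 GeV and 152 GeV diphoton excesses one at a time. For $m_{12}^2=0$ it has a vacuum in which the singlet acquires a vev and behaves as a scalar. The identity (\ref{eq:sos}) proves that this vacuum is the global minimum of the tree-level potential whenever eq.~(\ref{eq:global}) holds. In Type-I with $\tan\beta=15$--18 and $H^\pm,A$ bosons at 155 GeV, we found points that reproduce the 95 GeV signal strength and the inclusive and associated 152 GeV rates within one standard deviation. The singlet coupling that enhances the diphoton widths also sets the DM abundance, and the scattering cross section on nucleons is only about $10^{-49}$ cm$^2$. No new field and no hard breaking of the flavor $Z_2$ symmetry are needed.

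The scenario requires sizable quartic couplings and a nearly aligned 125 GeV boson, whose diphoton rate it lowers by 7--10\%. A better measurement of this rate will test it. The most direct test is a search for the 95 GeV diphoton peak in events with $b$-jets or top quarks.

\end{document}
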